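# A Bound on the Entropy of Multicentered Supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Boer, El-Showk, Messamah and Van den Bleeken counted the states of one family of entropyless solutions with D4D0 charge. They suggested that supergravity cannot do much better, and that its classical equations know about the stringy exclusion principle. We extend both statements to solutions with arbitrarily many centers, on any Calabi-Yau. First, we prove that every causal multicentered solution asymptotic to AdS$_3\times$S$^2$ obeys the unitarity bounds $J\le c/12$ and $L_0\ge0$. Second, we show that in holomorphic or fixed point quantization this leaves no states with more than $c/6+1$ centers. Summing over all numbers and charges of D6, anti-D6 and D0 centers then gives an entropy of at most $(c/6+1)\log L_0+O(c\log(c\Lambda))$, where $\Lambda$ is the largest flux allowed on a center. This is parametrically below the black hole entropy once $L_0\gg c\log^2(c\Lambda)$, and the leading term is attained at large $L_0$.

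## 1 Introduction

The entropy of the D4D0 black hole is accounted for by the (0,4) CFT of [1]. For D4 charge $p^A$ and D0 charge $q_0$ it equals

$$S_{BH}=2\pi\sqrt{I\,(N-I/4)},\qquad I=\frac{p^3}{6}=\frac c6,\qquad N=L_0=\frac I4-q_0 . \tag{1.1}$$

One would like to know how many of these states arise from quantizing horizonless supergravity solutions. In [2] this was computed for the *dipole halos*, which consist of one D6, one anti-D6 and any number of D0's. The result,

$$S_{\rm halo}\sim (IN)^{1/3}\qquad\text{for } I\lesssim N\ll I^2, \tag{1.2}$$

agrees with a free graviton gas on AdS$_3\times$S$^2$ when the stringy exclusion principle [3] is imposed on the gas by hand.

Two questions were left open in [2]. The halos obey the exclusion principle, but there was no proof that other multicentered solutions do. Also, solutions with many D6 centers have a different topology and are invisible to the free theory, so they might carry far more states. In this paper we answer the first question and use the answer to address the second.

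Our first result is classical. Every multicentered solution that is causal, in the sense of section 2.2, satisfies

$$J\le \frac I2,\qquad N\ge0 . \tag{1.3}$$

The number of centers and their charges are arbitrary. Scaling solutions and black hole centers are included, and attractor flow trees are not used.

Our second result concerns the quantum states. Each center costs half a unit of angular momentum, so (1.3) limits the number of centers to

$$n\le I+1 . \tag{1.4}$$

This lets us sum over all configurations of D6, anti-D6 and D0 centers. If the D6 fluxes are at most $\Lambda$, the total entropy obeys

$$S\le (I+1)\log N+O\big(I\log (I\Lambda)\big). \tag{1.5}$$

If there are at most $m$ D6 and anti-D6 centers, we also find

$$S\le 3\big(\zeta(3)\,g\,m\,I\,N_0\big)^{1/3}+O\big(m\log(I\Lambda)\big). \tag{1.6}$$

Here $N_0$ bounds the charge carried by D0 centers, and $g$ is the number of internal states of a D0. We take $I,\Lambda\ge2$ and $N\ge1$, and the implied constants depend only on the Calabi-Yau.

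Thus the power $1/3$ in (1.2) is not special to the D6 pair. Moreover, in the Cardy regime no number of centers can reproduce (1.1) unless $I\Lambda$ is exponentially large in $\sqrt{N/I}$. The dipole halos attain (1.3) and (1.4), and at large $N$ they attain the leading term of (1.5).

Let us compare with the work that followed [2]. Manschot, Pioline and Sen [4] gave a formula for the index of any given set of centers, but no bound on the sum over such sets. The three-center states were compared with the much larger Higgs branch in [5]. The graviton gas has been extended to superstrata and singletons in AdS$_3\times$S$^3$ [6], again starting from a single vacuum. The exclusion principle was related to the absence of closed timelike curves for a family of three dimensional solutions in [7], and to negative norm perturbative states in [8]. We know of no earlier proof of (1.3) for general multicentered solutions, and of no entropy bound that is uniform in the number of centers.

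The idea of deriving positivity from the absence of a time advance is due to Penrose, Sorkin and Woolgar, and was developed for AdS in [9]. Those theorems cannot simply be quoted here. Our conformal boundary is degenerate, the generic condition can fail, and D0 centers are naked singularities.

The result (1.3) needs no assumption about quantization, but the counting has three limitations.

- It applies to the solution spaces that can be quantized by one of the two prescriptions of section 3.1.
- It depends logarithmically on $\Lambda$. The fluxes are expected to be bounded at fixed total charge [4, 10], but we do not prove this.
- It does not cover solutions that depend on the M-theory circle, such as the wiggling supertubes of [11].

Section 2 derives (1.3), and section 3 counts the states. Appendix A proves the causality statement on which both rest. Appendix B shows that all dipole halos are causal, a check that was asked for in [2].

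## 2 The exclusion principle from causality

### 2.1 Charges and constraints

We use the decoupled solutions of [12], with some constant rescalings. The centers sit at $\vec x_i\in\mathbb R^3$ and have charges $\Gamma_i=(v_i,p_i^A,q^i_A,q^i_0)$, with integer D6 charges $v_i$. The total charge is $(0,p,0,I/4-N)$, with $p$ inside the Kähler cone. With $r_i=|\vec x-\vec x_i|$, the harmonic functions are

$$H=(V,H^A,H_A,H_0)=\sum_i\frac{\Gamma_i}{r_i}-(0,0,0,1).$$

The intersection product is $\langle\Gamma,\Gamma'\rangle=-vq_0'+p\cdot q'-q\cdot p'+q_0v'$. The integrability conditions and the angular momentum are

$$\sum_{j\ne i}\frac{\langle\Gamma_i,\Gamma_j\rangle}{r_{ij}}=-v_i,\qquad \vec J=\frac12\sum_i v_i\,\vec x_i ,\qquad J=|\vec J|. \tag{2.1}$$

The five dimensional metric is

$$ds^2=Q^{-2}\left(-V^2\tau^2-2L\,\tau\sigma+\Sigma^2\sigma^2\right)+Q\,d\vec x^{\,2}, \tag{2.2}$$

where $\tau=dt+\omega$, $\sigma=d\psi+A$ and $\psi\sim\psi+4\pi$. The functions and one-forms are determined by

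$$\begin{aligned}
&D_{ABC}y^By^C=D_{ABC}H^BH^C-2VH_A, && Q^{3/2}=\tfrac16D_{ABC}y^Ay^By^C,\\
&L=\tfrac16D_{ABC}H^AH^BH^C-\tfrac12VH^AH_A+\tfrac12V^2H_0, && \Sigma^2=(Q^3-L^2)/V^2,\\
&{*dA}=dV, && {*d\omega}=\tfrac12\langle dH,H\rangle .
\end{aligned} \tag{2.3}$$

At large $r$ we use a gauge with $|A|=O(r^{-2})$. Norms of one-forms always refer to flat $\mathbb R^3$.

### 2.2 Causal solutions

Equation (2.1) alone does not guarantee a sensible spacetime. We call a solution *causal* if it has the following three properties.

1. Away from the centers the fields are smooth and $y^A$ lies in the Kähler cone, with $y^A\approx p^A/r$ at infinity.

2. Each center is of one of three types.
   - A *D6 center* has charge $v\,e^f=v(1,f,f^2/2,f^3/6)$ with $v\neq0$. The solution extends smoothly over it, up to an $\mathbb R^4/\mathbb Z_{|v|}$ singularity [13].
   - A *D0 center* has charge $(0,0,0,-k)$ with $k>0$. There $Q$ has a positive limit and $\Sigma^2=C_i/r_i+O(1)$ with $C_i>0$.
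   - A *deep center* has $\Sigma\ge C_i/r_i$ nearby, with $C_i>0$. Black holes and black rings are of this type.

3. There is a choice of $\omega$ that is smooth away from the centers, bounded, and $O(r^{-2})$ at infinity, such that
$$|\omega|<\Sigma . \tag{2.4}$$

Since $g^{tt}=-(\Sigma^2-|\omega|^2)/Q$, the third property says that $t$ is a time function. It is the standard condition used to exclude closed timelike curves [13]. The first property makes the kinetic terms of the scalars and vectors positive. Hence the null energy condition, $R_{\mu\nu}k^\mu k^\nu\ge0$, holds.

### 2.3 The asymptotic region

Define $W$ by $Q^{3/2}-L=\frac12V^2W$. Expanding (2.3) in $VH_A$, and using $H_A=O(r^{-2})$, gives $W=-H_0+O(r^{-3})$. Therefore

$$V=\frac{2\vec J\cdot\hat x}{r^2}+O(r^{-3}),\qquad Q^{3/2}=\frac I{r^3}+O(r^{-4}),\qquad W=1+\frac{N-I/4}{r}+O(r^{-2}). \tag{2.5}$$

In terms of $W$ the metric factorizes:

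$$ds^2=Q^{-1/2}\left(-2\rho\,\tilde\sigma+Q^{3/2}d\vec x^{\,2}\right),\qquad \rho=\tau-\tfrac12W\sigma,\qquad \tilde\sigma=\sigma+\frac{V^2}{2Q^{3/2}}\,\rho . \tag{2.6}$$

On the boundary, the future light cone is $0\le d\psi\le2\,dt$. A boundary signal thus needs a time $a/2$ to advance by an angle $a\in[0,4\pi)$. In appendix A we prove that the interior offers no faster route:

*In a causal solution, consider a future directed causal curve that comes in from $r=\infty$ and returns there, with finite limits of $t$ and $\psi$. If $\Delta\psi=a$ modulo $4\pi$, with $0\le a<4\pi$, then*

$$\Delta t\ge a/2 . \tag{2.7}$$

### 2.4 The two unitarity bounds

We apply (2.7) to curves that move in and out along the ray in the direction of $\vec J$ (any ray if $J=0$). Take

$$r=s^{-2},\qquad s(u)=\epsilon\sin(\pi u/T),\qquad 0<u<T,$$

with $\epsilon$ small. The path in $\mathbb R^3$ retraces itself, so $\omega$ and $A$ integrate to zero. Hence $\Delta t=\int\tau$ and $\Delta\psi=\int\sigma$. By (2.5),

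$$Q^{3/2}\dot r^2=4I\dot s^2+O(\epsilon^4),\qquad \frac{V^2}{Q^{3/2}}=\frac{4J^2}{I}s^2+O(\epsilon^4).$$

There are two natural ways to lift this path to a null curve.

First take $\rho=du$ and $\tilde\sigma=\frac12Q^{3/2}\dot r^2du$. Then

$$\Delta t=T+O(\epsilon^2),\qquad \Delta\psi=\epsilon^2T\left(\frac{\pi^2I}{T^2}-\frac{J^2}{I}\right)+O(\epsilon^4).$$

If $J>I/2$ we can choose $\pi I/J<T<2\pi$. Then $\Delta\psi$ is small and negative, so $a=4\pi-O(\epsilon^2)$. As $\epsilon\to0$, (2.7) gives $T\ge2\pi$, a contradiction. Hence $J\le I/2$.

Next take $\tilde\sigma=du$ and $\rho=\frac12Q^{3/2}\dot r^2du$. Then $\Delta\psi=T+O(\epsilon^4)$ and

$$\Delta t-\tfrac12\Delta\psi=\epsilon^2T\left(\frac{\pi^2I}{T^2}+\frac N4-\frac I{16}\right)+O(\epsilon^4).$$

By (2.7) the bracket is non-negative for every $T<4\pi$. Letting $T\to4\pi$ gives $N\ge0$. This proves (1.3). Both bounds are saturated by the pair $e^{p/2}$, $-e^{-p/2}$, which is global AdS$_3\times$S$^2$.

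### 2.5 Physical picture

The angular momentum sets the time after which light rays near the boundary refocus. For $J>I/2$ they refocus before a boundary signal has gone around the circle. The period of that circle is fixed by the quantization of D6 charge, which is how a classical argument can yield a bound proportional to $c$.

For dipole halos the bound follows from the integrability conditions alone [2], but this is not so in general. Take the charges $2e^{17f}$, $-e^{-23f}$ and $-e^{7f}$, with $f$ ample. Then $p=50f$, and $I=125$ in units of $1000f^3/6$. In the same units (2.1) is solved by

$$r_{12}=\frac{128}{1+x},\qquad r_{23}=\frac{27}{x},\qquad r_{13}=\frac{2}{1-x}.$$

For some $x\in(0,1)$ we have $r_{13}=r_{12}+r_{23}$. This collinear solution has $2J=r_{12}+r_{13}=157>I$. It satisfies the integrability conditions, but by (1.3) it is not a causal solution.

## 3 Counting entropyless states

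From now on the centers are D0's, each with $g$ internal states, and branes of charge $\pm e^f$. We refer to the latter as D6's for either sign, and regard $|v|>1$ as a stack. The fluxes are half-integral with $|f^A|\le\Lambda$. The number $F$ of possible D6 charges therefore satisfies

$$F\le2(4\Lambda+1)^{b_2}.$$

### 3.1 States and oscillators

The configurations invariant under rotations about the $z$-axis are collinear. In them identical centers, and arbitrary D0's, may coincide. A cluster with no net D6 charge may also move off to infinity, as the D0's do on the boundary of the polytopes of [2].

Accordingly, a *fixed configuration* $\mathfrak p$ is a collection of one or more infinitely separated clusters. Each cluster is either an isolated D0 or a collinear solution of (2.1) whose Jacobian along the axis is nondegenerate up to translation. Its spin $J_{\mathfrak p}$ is the sum of the values of $J_3$ on the clusters. We keep only those $\mathfrak p$ that are causal solutions or limits of them. By (1.3) they have $J_{\mathfrak p}\le I/2$.

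Transverse displacements of a collinear solution preserve (2.1) to first order. The tangent space thus consists of one plane for each center, modulo translations, and a full rotation turns each plane once. Quantizing these $n-1$ planes as oscillators gives states with

$$J_3=J_{\mathfrak p}-\frac{n-1}2-\sum_il_i,\qquad l_i=0,1,2,\dots \tag{3.1}$$

The shift by one half per center is the spin alignment described in [14].

For an upper bound we may restore the center of mass oscillator and treat identical centers as bosons. So we define an *oscillator state* to be a fixed configuration, a level $l_i$ for every center, and an internal state for every D0, such that $J_3\ge0$ in (3.1). We identify states that differ by permuting identical centers at the same location. All isolated D0's count as being at one location.

Let $\mathcal D$ be the number of oscillator states with the given total charge. This extends the free count of [2] from the AdS vacuum to all of these axisymmetric backgrounds. It also bounds the interacting count, in both of the prescriptions in use.

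**(a) Holomorphic quantization** [2, 15]. The states of a connected solution space are holomorphic sections of $\mathcal L\otimes K^{1/2}$. Here $\mathcal L$ is the prequantum bundle and $K$ is the canonical bundle of an invariant Kähler structure.

Suppose that $J_3$ has a local maximum at a fixed configuration $\mathfrak p$. Choose holomorphic coordinates $w_i$ that linearize the rotations and the permutations fixing $\mathfrak p$. The section $\prod_i w_i^{l_i}\sqrt{dw_i}$ then has the spin (3.1).

A holomorphic section is determined by its Taylor series. Hence the states with $J_3\ge0$ are no more numerous than the oscillator states at $\mathfrak p$. This is the simplest case of the holomorphic Morse inequalities [16]. It assumes nothing about the rest of the space, which may be non-compact and contain scaling regions of any kind.

**(b) The fixed point formula** [4]. Suppose that the only fixed points of the rotation are fixed configurations and, possibly, the locus where all centers collapse. The index is then

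$$\mathrm{Tr}\,(-1)^Fe^{\nu J_3}=\sum_{\mathfrak p}\pm\frac{e^{\nu J_{\mathfrak p}}}{\big(2\sinh(\nu/2)\big)^{n-1}}+R(\nu). \tag{3.2}$$

For a compact solution space $R=0$, and this is the Atiyah-Bott formula. Otherwise $R$ is the contribution of the collapsed locus, which in the prescription of [4] vanishes as $\nu\to\infty$.

Expanding at large $\nu$ shows that the coefficients with $J_3\ge0$ are signed counts of the states (3.1). Projecting onto the physical statistics symmetrizes or antisymmetrizes each stack. Neither gives more states than bosons do.

In both cases, a point with clusters at infinity is required to be a smooth point of the completed space, with the tangent space described above. This is true for the D0's of [2]. Case (b) excludes spaces in which a proper subset of the centers can collapse. In [4] such a subset is treated as a correction to the degeneracy of a black hole center, and we do not bound that correction.

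Let $e^S$ be the total number of states of all causal entropyless solution spaces covered by (a) or (b). In case (b) we add the absolute values of the index at each $J_3$. States come in SU(2) multiplets, so at least half of them have $J_3\ge0$. Therefore

$$e^S\le2\mathcal D . \tag{3.3}$$

It remains to bound $\mathcal D$, which requires no further assumptions.

### 3.2 The entropy for any number of centers

By (3.1) and (1.3), every oscillator state satisfies

$$\sum_{i=1}^n(2l_i+1)\le2J_{\mathfrak p}+1\le I+1 . \tag{3.4}$$

In particular $n\le I+1$, which is (1.4). Classical solutions with more centers exist, but they support no states.

Charge conservation gives $\sum_ak_a=N-I/4+\sum_iv_if_i^3/6$. With at most $m$ D6's, the charge in D0 centers is therefore at most

$$N_0=N+O(m\Lambda^3). \tag{3.5}$$

For now we take $m=I+1$. To specify an oscillator state with $n$ centers, list the centers cluster by cluster, in their order along the axis. The following data suffice.

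- *The charge and internal state of each center.* There are at most $(F+gN_0)^n$ choices.
- *Whether each center coincides with the previous one, lies at finite distance from it, or starts a new cluster.* There are at most $3^n$ choices.
- *The levels.* By (3.4) there are at most $\binom{I+1}{n}\le2^{I+1}$ choices.
- *The positions.* For a cluster with $n'$ ordered sites, (2.1) amounts to $n'-1$ polynomial equations of degree at most $n'-1$ in $n'-1$ unknowns. By Bézout's theorem there are at most $n^n$ nondegenerate solutions for all clusters together.

Summing over $n\le I+1$ and using (3.3), we find

$$e^S\le4\,\big[\,6\,(I+1)(F+gN_0)\,\big]^{I+1}. \tag{3.6}$$

Inserting (3.5) gives (1.5).

The cutoff $\Lambda$ enters only through the choice of charges. For any one set of constituent charges, $F+gN_0$ can be replaced by $gn$. Its entropy is thus $O(I\log I)$, however large $N$ and the fluxes are.

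### 3.3 D0 halos around a general core

With at most $m\le I+1$ D6's we can do better, because the D0's have few places to go. By (2.1) a D0 must sit at a zero of $V$. We claim that a collinear cluster with $m'$ D6's has at most $2m'-2$ zeros of $V$ on the axis.

The function $V$ is harmonic away from the D6's and vanishes at infinity. By the maximum principle, each connected region in which it has a fixed sign contains a D6. So there are at most $m'$ such regions.

Now travel along the edge of a half-plane bounded by the axis, passing each zero on a small half circle. The leading term of $V$ at a zero is proportional to $r^jP_j(\cos\theta)$ with $j\ge1$. Each zero therefore produces at least one sign change.

Suppose there are $z$ sign changes. Distinct regions cannot cross in the half-plane, so they define a non-crossing partition of $z+1$ points of alternating sign, with a fixed sign on each block. Such a partition has at least $z/2+1$ blocks. To see this, note that some block is a single point, remove it, merge its neighbors and use induction. Hence $z\le2m'-2$, as claimed.

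Including the isolated D0's, a fixed configuration thus has at most $2m$ locations for D0's, and at most $3m$ sites in all. We now repeat the count of section 3.2 with sites in place of centers.

- The arrangement of the sites gives a factor $e^{O(m)}$.
- The charges and levels of the D6's give at most $F^m(I+1)^m$.
- The positions give at most $(3m)^{3m}$, once all charges are known.

What remains is a gas of D0's. Each is labelled by a location, an internal state, a charge $k\ge1$ and a level $l\ge0$. The constraints are $\sum k\le N_0$ and $\sum(l+\frac12)\le I/2$. For any $\beta,\mu>0$ the number of such states is at most $e^{\beta N_0+\mu I/2}\mathcal Z$, where

$$\mathcal Z=\prod_{k\ge1,\ l\ge0}\left(1-e^{-\beta k-\mu(l+1/2)}\right)^{-2gm}.$$

Its logarithm satisfies

$$\log\mathcal Z=\sum_{j\ge1}\frac{2gm}{j\,(e^{j\beta}-1)\,2\sinh(j\mu/2)}\le\frac{2gm\,\zeta(3)}{\beta\mu}.$$

The minimum of $\beta N_0+\mu I/2+2gm\zeta(3)/(\beta\mu)$ is $3(\zeta(3)gmIN_0)^{1/3}$. This proves (1.6), without any saddle point approximation.

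### 3.4 Comparison to the dipole halo and the black hole

By appendix B the dipole halos are among the solutions we have counted. In [2] their states are labelled by sets of distinct pairs $(k,l)$ with

$$0\le l<k,\qquad \sum k=N,\qquad M=\sum\left(l+\tfrac12\right)\le\frac{I-1}2 .$$

Each set has multiplicity $I-2M$. For $N\ge I^2$, outside the range treated there, take $I-1$ D0's with distinct charges and $l=0$. These states have $n=I+1$, so (1.4) is sharp. They are counted by partitions of $N$ into $I-1$ distinct parts, whence

$$e^{S_{\rm halo}}\ge\frac1{(I-1)!}\binom{N-\binom{I-1}2-1}{I-2}\ge\left(\frac N{2I^2}\right)^{I-2}. \tag{3.7}$$

We can now compare the different regimes. Let $I\to\infty$, with $\Lambda$ large enough to include the halos and at most a power of $I$.

- For $N\gg I\log^2I$, (1.5) gives $S/S_{BH}\to0$, with no restriction on the number of centers.
- For $N\ge I^{2+\delta}$ with fixed $\delta>0$, (1.5) and (3.7) show that both $S$ and $S_{\rm halo}$ are of order $I\log N$.
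- For $\log N\gg\log I$ the coefficients agree too, and $S/S_{\rm halo}\to1$. Here the halos carry the full leading entropy, as anticipated in [2].
- For $I\lesssim N\ll I^2$, bounded $m$ and fluxes of the natural size $\Lambda^3=O(I)$, (1.6) gives $S=O((IN)^{1/3})$. No such core changes the scaling (1.2).
- For $N\sim I$ and $\Lambda^3=O(I)$, (1.6) gives $S=O((mI)^{2/3}+m\log I)$. This is $o(I)$ whenever $m\ll\sqrt I$.

We have not shown that (1.2) remains the correct scaling for $N\ll I^2$ when the number of D6's is unrestricted. That would need a refinement of (1.3) in which each D6 costs much more than half a unit of spin.

## A No shortcuts through the bulk

Here we prove (2.7). The spacetime includes the D6 centers but not the D0 or deep centers. Completing the square in (2.2) shows that future directed causal curves satisfy

$$\Sigma\,|d\vec x|\le\tau,\qquad \frac{L-Q^{3/2}}{\Sigma^2}\,\tau\le\sigma\le\frac{L+Q^{3/2}}{\Sigma^2}\,\tau . \tag{A.1}$$

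We use two standard facts, which hold in any dimension ([17], propositions 4.5.10, 4.5.12 and 4.4.5).

- An achronal causal curve is an unbroken null geodesic with no pair of conjugate points in its interior.
- Under the null energy condition, a complete null geodesic without conjugate points has vanishing tidal curvature.

Suppose that some curve has $\Delta\psi=a_*$ modulo $4\pi$ and $\Delta t=t_*<a_*/2$, with $a_*<4\pi$. Choose a smooth $4\pi$-periodic function $\Phi$ with

$$\Phi(0)=0,\qquad \Phi'<\tfrac12\ \text{ everywhere},\qquad \Phi(a_*)>t_* .$$

For a causal curve with both ends at large $r$, set

$$\mathcal F=\Delta t-\Phi(\Delta\psi).$$

Let $\mathcal F_0$ be the limit as $R\to\infty$ of the infimum of $\mathcal F$ over curves with both ends in $r\ge R$. It is finite and negative.

Choose curves $\gamma_j$ whose ends go to infinity, with $\mathcal F(\gamma_j)\to\mathcal F_0$. Their values of $\Delta t$ are bounded. Passing to a subsequence, we may assume that $\Delta\psi\to a$ modulo $4\pi$.

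### A.1 Avoiding the singular centers

Since $dt\ge(\Sigma-|\omega|)|d\vec x|$, the time needed to approach a deep center diverges. So the $\gamma_j$ avoid a fixed ball around each of them.

Near a D0 center, $Q$, $L$, $\omega$ and $A$ are bounded, while $\Sigma^2\approx C_i/r_i$. For a causal curve in $r_i\le\epsilon$, (A.1) then gives

$$dt=\big(1+O(\sqrt\epsilon)\big)\,\tau,\qquad d\psi=O(\sqrt\epsilon)\,dt .$$

Consider a piece that enters this ball, reaches $r_i\le\epsilon/100$, and leaves again. Up to relative errors $O(\sqrt\epsilon)$, it takes a time of at least

$$2\int_{\epsilon/100}^{\epsilon}\sqrt{C_i/r}\;dr=3.6\sqrt{C_i\epsilon}.$$

Replace this piece by the null curve with $\tau=\Sigma|d\vec x|$ and $\sigma=L\tau/\Sigma^2$ over a shortest arc of the sphere $r_i=\epsilon$. Translate the rest of the curve in $t$ and $\psi$ to match. To the same accuracy, the new piece takes a time of at most $\pi\sqrt{C_i\epsilon}$.

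The change in $\Phi$ is smaller than these times by a factor $O(\sqrt\epsilon)$. Since $\pi<3.6$, the replacement lowers $\mathcal F$ for small fixed $\epsilon$. (Collisions are excluded in a similar way for action minimizers in the Kepler problem [18].) We may therefore assume that the $\gamma_j$ avoid a fixed ball around each D0.

### A.2 The limit curve

At large $r$, the two coefficients that bound $\sigma$ in (A.1) are

$$-\frac{V^2}{Q^{3/2}+L}=O(1/r)\qquad\text{and}\qquad \frac2W=2+O(1/r).$$

Also $|d\vec x|=O(r^{3/2})\tau$, so $\omega$ and $A$ contribute $O(r^{-1/2})\tau$. A causal curve that stays in $r\ge R$ therefore has

$$-\delta_R\,\Delta t\le\Delta\psi\le(2+\delta_R)\,\Delta t,\qquad \delta_R=O(R^{-1/2}).$$

We have $\Phi(x)\le x/2$ for $x\ge0$, and $\Phi(x)=O(|x|)$ for $x<0$. So such a curve has $\mathcal F\ge-O(\delta_R)\Delta t$. Because $\mathcal F_0<0$, all but finitely many $\gamma_j$ meet one fixed sphere $r=R$.

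Translate the curves so that they meet this sphere at $t=0$. Parameterize them by arclength in a stationary Riemannian metric that is complete at infinity. By the Arzelà-Ascoli theorem, a subsequence converges to a causal curve $\eta$ that has infinite length in both directions and on which $t$ is bounded.

Since $dt$ is timelike, the length of $\eta$ in any region of bounded $r$ is finite. Hence $r\to\infty$ at both ends.

Let $u,u'$ be points of $\eta$, with $u$ the earlier one. Let $c(s)$ be the image of $u'$ under the isometry

$$t\to t+\Phi(a+s)-\Phi(a),\qquad \psi\to\psi+s .$$

We claim that

$$c(s)\ \text{ is not in the timelike future of } u\ \text{ for any } s. \tag{A.2}$$

If it were, the same would hold after moving $c(s)$ back in $t$ by a small $\delta>0$. It would also hold for the points of $\gamma_j$ that converge to $u$ and $u'$. We could then splice a timelike segment into $\gamma_j$ and translate its remaining part. The new curves would have $\mathcal F\to\mathcal F_0-\delta$, which contradicts the definition of $\mathcal F_0$.

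At $s=0$, (A.2) says that $\eta$ is achronal. It cannot pass through an orbifold point, because its two halves could then be lifted to the local cover so as to form a corner. So $\eta$ is a null geodesic without conjugate points.

### A.3 The contradiction

Let $k$ be the tangent of $\eta$, with affine parameter $\lambda$, and put $u=\eta(\lambda_0)$ and $u'=\eta(\lambda_1)$. Define

$$E=-k\cdot\partial_t,\qquad \kappa=\Phi'(a)<\tfrac12,\qquad \xi=\kappa\,\partial_t+\partial_\psi .$$

Near $u'$, the light cone of $u$ has a smooth sheet $\Upsilon=0$ that contains $\eta$. Normalize $\Upsilon$ so that on this sheet $-\nabla\Upsilon$ is the null generator extending $k$. Nearby points with $\Upsilon>0$ lie in the timelike future of $u$. By (A.2), the function $\Upsilon(c(s))$ has a local maximum at $s=0$.

Its first derivative gives $k\cdot\xi=0$, that is, $k\cdot\partial_\psi=\kappa E$. The condition $k^2=0$ in the metric (2.2) then reads $|d\vec x/d\lambda|^2=E^2\xi^2$, where by (2.5)

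$$\xi^2=Q^{-2}\left(\Sigma^2-2\kappa L-\kappa^2V^2\right)=(1-2\kappa)\,I^{-1/3}\,r+O(1). \tag{A.3}$$

Thus $|dr/d\lambda|=O(\sqrt r)$, so $\eta$ is complete. By the second standard fact its tidal curvature vanishes.

This is not yet a contradiction, since AdS$_3\times$S$^2$ has such geodesics. To finish we use the second derivative. Without tidal curvature, the light cone of $u$ satisfies $\xi\cdot\nabla_\xi k=\xi^2/(\lambda_1-\lambda_0)$. The acceleration of $c$ at $s=0$ is $\nabla_\xi\xi+\Phi''(a)\partial_t$, and Killing's equation gives $k\cdot\nabla_\xi\xi=-\frac12\,d\xi^2/d\lambda$. Hence, at $\lambda_1$,

$$\frac{d^2}{ds^2}\Upsilon(c(s))\Big|_{s=0}=\frac12\frac{d\xi^2}{d\lambda}+E\,\Phi''(a)-\frac{\xi^2}{\lambda_1-\lambda_0}\le0 .$$

Letting $\lambda_0\to-\infty$ shows that $d\xi^2/d\lambda$ is bounded above along all of $\eta$.

On the other hand, the Killing vector $\xi$ is a Jacobi field orthogonal to $k$. Modulo $k$ it is therefore linear in $\lambda$ in a parallel frame, so $\xi^2=|\xi_0+\lambda\xi_1|^2$. The upper bound forces $\xi_1=0$, and $\xi^2$ is constant. But (A.3) shows that $\xi^2\to\infty$ at the ends of $\eta$. This contradiction proves (2.7).

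## B Dipole halos are causal

Place the charges $\pm e^{\pm p/2}$ at $\vec x_\pm$, a distance $2b$ apart. The D0's sit at points $\vec x_a$ of the midplane, at distance $R_a$ from both. They enter the harmonic functions only through

$$H_0=\frac I8\left(\frac1{r_+}+\frac1{r_-}\right)-\varphi,\qquad \varphi=1+\sum_a\frac{k_a}{r_a}.$$

The remaining integrability condition is $\varphi(\vec x_\pm)=h$, with $h=I/(2b)$. From (2.3),

$$y=\frac p{\sqrt{r_+r_-}},\qquad L=\frac{I\,(r_++r_-)}{2\,r_+^2r_-^2}-\frac12V^2\varphi .$$

The first two properties of section 2.2 follow, so only the third needs an argument. We reduce it to the case without D0's.

**No D0's.** Let $\varphi=h$, and use spheroidal coordinates $r_\pm=b(X\mp Y)$, with $X\ge1$ and $|Y|\le1$. Then

$$\Sigma^2=\frac{h^2(2X-1-Y^2)}{b^2(X^2-Y^2)^2},\qquad \omega=-h\,\frac{(X-1)(1-Y^2)}{X^2-Y^2}\,d\phi .$$

This $\omega$ is bounded and is $O(r^{-2})$ at infinity. Using $|d\phi|^{-2}=b^2(X^2-1)(1-Y^2)$ we find

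$$\Sigma^2-|\omega|^2=\frac{2h^2}{b^2(X^2-Y^2)(X+1)}>0 .$$

**One D0 and no constant term.** Let $\iota$ be the inversion in the sphere of radius $R_a$ about $\vec x_a$, and consider the Kelvin transform $H\to(R_a/r_a)\,H\circ\iota$. It leaves $1/r_\pm$ unchanged, because the sphere passes through $\vec x_\pm$. It sends $\varphi=h$ to $\varphi_a=hR_a/r_a$.

The function $\Sigma$ is homogeneous of degree two in $H$, so the new $\Sigma|d\vec x|$ is the pullback of the old one. The equation for $\omega$ is solved by $-\iota^*\omega$, which is again bounded and $O(r^{-2})$. Hence (2.4) also holds for $\varphi_a$.

**The general halo.** We can write

$$\varphi=\frac1h\cdot h+\sum_a\frac{k_a}{hR_a}\,\varphi_a .$$

The coefficients are positive, and the integrability condition says that they sum to one. The equation for $\omega$ is affine in $\varphi$, so it is solved by the same convex combination of the one-forms above.

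At each point, $\Sigma^2=(Q^3-L^2)/V^2$ is a concave function of $\varphi$, and $|\omega|^2$ is a convex function of $\omega$. So $\Sigma^2-|\omega|^2$ is at least the corresponding combination of positive terms. Thus (2.4) holds for every dipole halo, in both the scaling and the non-scaling regime.
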